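\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large \textbf{On nonsingular points of closed conformally flat
submanifolds of critical codimension}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction. Basic definitions}

This paper is devoted to closed conformally flat $n$-dimensional
submanifolds of $S^{2n-2}$ or $\R^{2n-2}$, $n\ge 3$. In any smaller
codimension, a conformally flat submanifold has a multiple principal
normal at every point, for purely local reasons. In codimension $n-2$
this local theorem fails: there is a large family of local submanifolds
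with $n$ distinct principal normals, governed by an integrable
reduction of the Lam\'e equations. The problem is to decide when such
points can occur on a closed submanifold. It was recently solved for
hypersurfaces of $\R^4$ \cite{new}.

We give an intrinsic necessary and sufficient condition, valid for all
$n$. Such points are absent if and only if the manifold is Kleinian,
that is, a quotient of a domain of the sphere by M\"obius
transformations. In particular, the answer depends on the conformal
class alone and not on the immersion. One question is not settled here:
for $n\ge4$ we do not know whether a closed conformally flat manifold
which is not Kleinian can be conformally immersed in $S^{2n-2}$ at all.

All manifolds are smooth and connected, and all maps are smooth. For an
immersion $f$ we denote by $g$ the induced metric and by $\alpha$ the
second fundamental form. The Schouten tensor of $g$ is
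$$S=\frac1{n-2}\Big({\rm Ric}-\frac{\rm Scal}{2(n-1)}\,g\Big).$$
If $g$ is conformally flat, then the sectional curvature of the plane
spanned by orthonormal vectors $X,Y$ is $S(X,X)+S(Y,Y)$. The Schouten
tensor of the metric $e^{2w}g$ is
\begin{equation}\label{change}
S-\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g .
\end{equation}

\begin{Def}
A normal vector $\eta$ at a point is called a principal normal if the
space
$$E_\eta=\{X:\ \alpha(X,Y)=g(X,Y)\,\eta\ \mbox{ for all }Y\}$$
is nonzero. Its multiplicity is $\dim E_\eta$. The point is called
nonsingular (or generic) if it has $n$ distinct principal normals.
\end{Def}

The spaces $E_\eta$ are mutually orthogonal, and they do not change
under a conformal change of the ambient metric. We may therefore pass
between spheres and Euclidean spaces by stereographic projection. For a
hypersurface, a point is nonsingular exactly when the roots of
$\det(\alpha-kg)=0$ are distinct. This is the condition imposed on a
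pair of metrics in \cite{mokhov}.

\begin{Def}
A conformally flat manifold is called Kleinian if it is conformally
equivalent to $\Omega/\Gamma$, where $\Omega\subset S^n$ is a domain
and $\Gamma$ is a group of M\"obius transformations acting freely and
properly discontinuously on $\Omega$.
\end{Def}

The universal cover $\widetilde M$ of any conformally flat manifold has
a conformal immersion $D:\widetilde M\to S^n$, the developing map,
which is unique up to a M\"obius transformation \cite{kuiper}.

\begin{teo}\label{main}
Let $f:M^n\to S^{2n-2}$, $n\ge3$, be an immersion of a closed manifold
with conformally flat induced metric. The following conditions are
equivalent:
\begin{itemize}
\item[(1)] $f$ has no nonsingular points;
\item[(2)] at every point $f$ has a principal normal of multiplicity at
least two;
\item[(3)] the conformal class of $M$ contains a metric whose Schouten
tensor has at least two positive eigenvalues at every point;
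\item[(4)] the developing map of $M$ is injective;
\item[(5)] $M$ is Kleinian.
\end{itemize}
\end{teo}

The principal implication is $(5)\Rightarrow(1)$. It follows from a
Schwarz lemma for conformal immersions (Theorem \ref{schwarz}), which
also applies to noncompact domains.

\section{Conformally flat submanifolds of small\\ codimension
(a brief survey)}

Cartan \cite{cartan} and Schouten \cite{schouten} showed that for
$n\ge4$ a hypersurface of $\R^{n+1}$ is conformally flat if and only if
at least $n-1$ of its principal curvatures coincide at each point. The
description of closed conformally flat hypersurfaces by do Carmo,
Dajczer and Mercuri \cite{cdm} and by Pinkall \cite{pinkall} rests on
this fact. Moore extended the necessary condition to higher
codimension.

\begin{teo}[Moore \cite{moore1}]\label{moore}
A conformally flat submanifold $M^n$ of $\R^{n+p}$ with $p\le n-3$ has
at every point a principal normal of multiplicity at least $n-p$.
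\end{teo}

The restriction on $p$ cannot be dropped.

\begin{ex}\label{cone}
The cone in $\R^{2n-2}$ over the Clifford torus
$T^{n-1}\subset S^{2n-3}$ is conformal to $\R\times T^{n-1}$, and all
its points are nonsingular.
\end{ex}

Near a nonsingular point in codimension $n-2$, the lines of curvature
form an orthogonal coordinate system in which
\begin{equation}\label{lame}
g=\sum_{i=1}^n H_i^2\,(du^i)^2,\qquad H_1^2=H_2^2+\dots+H_n^2 ,
\end{equation}
and the structure equations become an integrable reduction of the
Lam\'e equations. For $n=3$ these are the Guichard nets, see
\cite{hj}; for general $n$ see \cite{dt} and \cite{dov}. Thus there is
no local obstruction to nonsingular points. The closest earlier result
is the following global one.

\begin{teo}[\cite{new}]\label{three}
A closed conformally flat hypersurface of $\R^4$ has a multiple
principal curvature at every point. It is conformally equivalent to the
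round sphere or to a classical Schottky manifold.
\end{teo}

We do not use Theorem \ref{three}. For $n=3$ it shows that the
conditions of Theorem \ref{main} always hold, so the interest of
Theorem \ref{main} lies in the dimensions $n\ge4$. There it extends
Theorem \ref{moore} to $p=n-2$ for all closed Kleinian manifolds, and
shows that no other closed manifolds can satisfy its conclusion.

Our argument loosely resembles Mokhov's treatment of nonsingular pairs of
compatible flat metrics \cite{mokhov}. There the pair is diagonalized,
and the second metric survives only as a reduction imposed on the
Lam\'e equations of the first. The two metrics are then related through
a two-point kernel, rescaled at each point by the square root of their
ratio. Two similar steps appear here for the pair formed by the induced
metric and a flat metric in its conformal class. The integral equation
of Zakharov's dressing method \cite{za} is used in
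\cite{mokhov}, while here we use a maximum principle. The reduction
(\ref{lame}) enters twice: it gives the curvature inequality behind the
maximum principle, and its distinguished coefficient $H_1$ appears in
the expansion of the kernel on the diagonal.

Several ingredients are borrowed. The algebra of flat bilinear
forms in Section \ref{alg} is due to Moore \cite{moore1, moore2}, and
the last assertion of Lemma \ref{curv} is a case of Otsuki's lemma
\cite{otsuki}. We include proofs for completeness. The coefficient in
Lemma \ref{diag} is essentially Ahlfors' Schwarzian derivative of a
curve \cite{ahlfors}. Maximum principles for functions of two points
are surveyed in \cite{andrews}. The use of second-order information in
a mountain pass argument, as in Section \ref{conv}, is familiar from
\cite{fg}.

\section{Nonsingular points and the reduction on\\ the Lam\'e
coefficients}\label{alg}

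In this section $M^n$ is conformally flat and isometrically immersed in
a space of dimension $2n-2$ and constant curvature $c\in\{0,1\}$. Fix a
point with tangent space $V$ and normal space $N$. Give
$W=N\oplus\R^2$ the inner product
$$\la(\xi,s,t),(\xi',s',t')\ra=\la\xi,\xi'\ra-st'-s't .$$
Then $W$ is a Lorentzian space of dimension $n$. Put
$$B=\big(\alpha,\ g,\ S-\tfrac c2\,g\big):V\times V\to W .$$
The Weyl tensor vanishes, so the Gauss equation says that $B$ is
{\it flat}: the expression $\la B(X,Y),B(Z,T)\ra$ is symmetric in all
four arguments. We write $B_X=B(X,\cdot)$.

\begin{lem}\label{dich}
Exactly one of the following cases occurs.
\begin{itemize}
\item[(a)] Some $B_X$ is invertible and the point is nonsingular. There
is an orthonormal basis $e_1,\dots,e_n$ with $B(e_i,e_j)=0$ for
$i\neq j$, and the vectors $b_i=B(e_i,e_i)$ form an orthogonal basis of
$W$.
\item[(b)] No $B_X$ is invertible. There are a null vector $b$ and a
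subspace $E\subset V$ with $\dim E\ge2$ such that $B(X,Y)=g(X,Y)\,b$
for all $X\in E$, $Y\in V$. In particular, there is a principal normal
of multiplicity at least two, and the point is not nonsingular.
\end{itemize}
\end{lem}

{\it Proof.} Suppose that $L=B_{X_0}$ is invertible. Define a
commutative product on $V$ by $XY=L^{-1}B(X,Y)$; its unit is $X_0$.
The form $h(X,Y)=\la LX,LY\ra$ is nondegenerate, and $h(XY,ZT)$ is
totally symmetric by flatness. Taking $T=X_0$, we see that $h(XY,Z)$ is
totally symmetric. Hence $h((XY)Z,T)=h(XY,ZT)$, and the product is
associative.

Since $g$ is a component of $B$, we have $g(X,Y)=\ell(XY)$ for a linear
function $\ell$. The multiplication operators are therefore
$g$-symmetric, and they commute. Let $e_i$ be a common orthonormal
eigenbasis. For $i\ne j$ the product $e_ie_j$ is a multiple of both
$e_i$ and $e_j$, so it vanishes. The vectors $b_i$ span $W$ because $L$
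is onto, and they are orthogonal by flatness.

Write $b_i=(\eta_i,1,P_i)$. If $\eta_i=\eta_j$ with $i\neq j$, choose
$k\neq i,j$. Then $\la b_i-b_j,b_k\ra=0$ gives $P_i=P_j$, so $b_i=b_j$,
which is impossible. Thus the $\eta_i$ are $n$ distinct principal
normals.

For the second case we use the following property of any flat form.
Let $B_{X_0}$ have maximal rank, let $U$ be its image, and let
$Z\in\ker B_{X_0}$. Then
\begin{equation}\label{reg}
B(Y,Z)\in U\cap U^\perp\quad\mbox{for all }Y .
\end{equation}
Indeed, for $t\ne0$ the vector $B(Y,Z)=t^{-1}B_{X_0+tY}Z$ lies in the
image of $B_{X_0+tY}$, and this image tends to $U$ as $t\to0$.
Moreover, $\la B(Y,Z),B(X_0,T)\ra=\la B(X_0,Z),B(Y,T)\ra=0$ for all
$T$.

If no $B_X$ is invertible, we can take $Z$ of unit length. The vector
$b=B(Z,Z)$ has second component $1$, so by (\ref{reg}) the space
$U\cap U^\perp$ is the null line $\R b$. Therefore
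$$\la B(X,Y),b\ra=\la B(X,Z),B(Y,Z)\ra=0\quad\mbox{for all }X,Y .$$
So $B$ induces a flat form $\bar B$ with values in $b^\perp/\R b$,
which is a Euclidean space of dimension $n-2$. Let $E$ be the kernel of
an operator $\bar B_X$ of maximal rank; then $\dim E\ge2$. Applying
(\ref{reg}) to $\bar B$ gives $\bar B(E,V)=0$, that is,
$B(E,V)\subset\R b$. Comparing second components, we obtain (b).
\hfill$\square$

\medskip

In case (a) exactly one $b_i$ is timelike; let it be $b_1$. Define
$H_i>0$ by
\begin{equation}\label{H}
\la b_1,b_1\ra=-H_1^{-2},\qquad \la b_i,b_i\ra=H_i^{-2},\quad i\ge2 .
\end{equation}
These are the Lam\'e coefficients in (\ref{lame}), although we shall
need only the algebraic relations between them. Put
$\omega_i=H_i^2/H_1^2$ for $i\geq 2$.

\begin{lem}\label{curv}
In case (a) we have $\sum_{i\ge2}\omega_i=1$, the tensor $S$ is
diagonal in the basis $e_i$, and
\begin{equation}\label{Sa}
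\begin{split}
S(e_1,e_1)&=\tfrac12\big(c+|\eta_1|^2+H_1^{-2}\big),\\
\sum_{i\ge2}\omega_i\,S(e_i,e_i)&=\tfrac12\big(c+|\eta_1|^2-H_1^{-2}\big).
\end{split}
\end{equation}
In case (b), if $\eta$ is the normal component of $b$, then
\begin{equation}\label{Sb}
S(X,Y)=\tfrac12\big(c+|\eta|^2\big)\,g(X,Y),\qquad X\in E,\ Y\in V .
\end{equation}
In both cases some sectional curvature at the point is at least $c$.
\end{lem}

{\it Proof.} In case (a), the vector $z=(0,0,-1)$ satisfies
$\la z,b_i\ra=1$ for all $i$. Hence
$z=-H_1^2b_1+\sum_{i\ge2}H_i^2b_i$. The second component of this
identity is the reduction $\sum\omega_i=1$, and the normal component is
$\eta_1=\sum\omega_i\eta_i$. The sectional curvature of the plane
$e_1\wedge e_i$ is $K_{1i}=c+\la\eta_1,\eta_i\ra$, so
\begin{equation}\label{K}
\sum_{i\ge2}\omega_iK_{1i}=c+|\eta_1|^2 .
\end{equation}
The first formula in (\ref{Sa}) restates $\la b_1,b_1\ra=-H_1^{-2}$.
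The second follows from the first and (\ref{K}), because
$K_{1i}=S(e_1,e_1)+S(e_i,e_i)$. Formula (\ref{Sb}) restates
$\la b,b\ra=0$. The last assertion follows from (\ref{K}) in case (a),
and in case (b) by taking a plane in $E$. \hfill$\square$

\section{The two-point kernel and a Schwarz lemma}

Let $f$ be a conformal immersion of a domain of $S^n$ or $\R^n$ into a
sphere or a Euclidean space, and let $e^{\varphi}$ be its factor of
stretching. For $p\neq q$ put
\begin{equation}\label{R}
R(p,q)=\frac{|f(p)-f(q)|^2}{e^{\varphi(p)}\,e^{\varphi(q)}\,|p-q|^2},
\end{equation}
where distances on spheres are chordal. Clearly $R(p,q)\to1$ as
$p\to q$. A M\"obius transformation or a stereographic projection
$\gamma$ satisfies
$|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2$. Hence $R$
is unchanged when $f$ is composed with such maps on either side.

\begin{teo}\label{schwarz}
Let $\Omega\subset S^n$, $n\geq 3$, be a domain, and let
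$f:\Omega\to S^{2n-2}$ be a conformal immersion such that
$\varphi(p)\to+\infty$ as $p\to\partial\Omega$. (For $\Omega=S^n$ there
is no condition.) Then $R(p,q)\le1$ for all $p\neq q$, and $f$ has no
nonsingular points.
\end{teo}

We first compute the kernel near the diagonal.

\begin{lem}\label{diag}
If $q$ is a nonsingular point of a conformal immersion into
$S^{2n-2}$, then $R(p,q)>1$ for some points $p$ arbitrarily close to
$q$.
\end{lem}

{\it Proof.} By stereographic projections we may assume that $f$ maps a
neighbourhood of $q=0\in\R^n$ into $\R^{2n-2}$. After a dilation and a
special conformal transformation of $\R^n$, we may also assume that
$\varphi(0)=0$ and $d\varphi(0)=0$. Then the Christoffel symbols of
$g=e^{2\varphi}|dx|^2$ vanish at $0$, and $S=-\nabla^2\varphi$ there by
(\ref{change}).

Let $v$ be a unit vector and put $\sigma=S(v,v)$. The curve
$t\mapsto f(tv)$ has curvature $k=|\alpha(v,v)|$ at $t=0$. Its speed
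and arc length are
$$e^{\varphi(tv)}=1-\tfrac12\sigma t^2+O(t^3),\qquad
s=t\big(1-\tfrac16\sigma t^2+O(t^3)\big).$$
Since $|f(tv)-f(0)|^2=s^2\big(1-\frac1{12}k^2s^2+O(s^3)\big)$, we
obtain
$$R(tv,0)=1-\frac{t^2}{12}\,(k^2-2\sigma)+O(t^3)
=1-\frac{t^2}{12}\,\la B(v,v),B(v,v)\ra+O(t^3),$$
where $B$ is formed with $c=0$. For $v=e_1$, formula (\ref{H}) gives
$$R(te_1,0)=1+\frac{t^2}{12H_1^2}+O(t^3),$$
which proves the lemma. \hfill$\square$

\medskip

{\it Proof of Theorem \ref{schwarz}.} Fix $q\in\Omega$. Project $S^n$
stereographically from $q$, and $S^{2n-2}$ from $f(q)$. The set
$\{p\in\Omega:\ f(p)\ne f(q)\}$ becomes an open set
$\Omega'\subset\R^n$. It contains the exterior of a ball, because $f$
is injective near $q$. The map $f$ becomes a conformal immersion
$\hat f:\Omega'\to\R^{2n-2}$. The projection from $q$ stretches by
$2/|p-q|^2$ at $p$, so $\hat f$ stretches by
$$\frac{|p-q|^2}{2}\;e^{\varphi(p)}\;\frac{2}{|f(p)-f(q)|^2}
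=\frac{e^{-\varphi(q)}}{R(p,q)} .$$
After multiplying $\hat f$ by $e^{\varphi(q)}$, its induced metric is
$$e^{2\psi}|dx|^2,\qquad \psi=-\log R(\cdot,q).$$

We have $\psi(x)\to0$ as $|x|\to\infty$. We also have $\psi\to+\infty$
at every finite boundary point of $\Omega'$. Indeed, such a point
either lies on $\partial\Omega$, where $\varphi\to+\infty$ while the
numerator of (\ref{R}) is at most $4$, or is a point $p\neq q$ of
$\Omega$ with $f(p)=f(q)$.

Suppose that $\psi(x_0)=-m<0$. Choose $\rho>|x_0|$ such that
$\psi>-m/2$ for $|x|\ge\rho$, and then $\varepsilon>0$ with
$\varepsilon\rho^2<m/2$. The function $\psi-\varepsilon|x|^2$ is at
most $-m$ at $x_0$, is greater than $-m$ on $|x|=\rho$, and tends to
$+\infty$ at $\partial\Omega'$. It therefore has a local minimum at
some point $x_1\in\Omega'$, where
$\nabla^2\psi\ge2\varepsilon|dx|^2$.

Let $X,Y$ be any Euclidean orthonormal pair at $x_1$. By
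(\ref{change}), the sectional curvature $K$ of their plane satisfies
$$e^{2\psi}K=-\psi_{XX}-\psi_{YY}
-\big(|d\psi|^2-\psi_X^2-\psi_Y^2\big)\le-4\varepsilon<0 .$$
So all sectional curvatures at $x_1$ are negative. This contradicts
Lemma \ref{curv}, applied to $\hat f$ with $c=0$. Hence $\psi\ge0$.
Since $R(p,q)=0$ at the remaining points, $R\le1$ everywhere. By Lemma
\ref{diag} there are no nonsingular points. \hfill$\square$

\begin{cor}\label{klein}
A conformal immersion of a closed Kleinian manifold $\Omega/\Gamma$ of
dimension $n\ge3$ into $S^{2n-2}$ has no nonsingular points.
\end{cor}

{\it Proof.} Lift the immersion to $\Omega$. It suffices to show that
$\varphi\to+\infty$ at $\partial\Omega$. Invariance under
$\gamma\in\Gamma$ gives
$$e^{\varphi(\gamma x)}\,|\gamma'(x)|=e^{\varphi(x)} .$$
Let $C\subset\Omega$ be a compact set with $\Gamma C=\Omega$. Given
$p_k\to\partial\Omega$, write $p_k=\gamma_kx_k$ with $x_k\in C$.
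Passing to a subsequence, we may assume that the $\gamma_k$ are
distinct. By the convergence property of M\"obius transformations, we
may further assume that $\gamma_k$ tends to a constant map, together
with its derivatives, locally uniformly away from one limit point of
$\Gamma$. That point is not in $\Omega$. Hence
$|\gamma_k'(x_k)|\to0$ and $\varphi(p_k)\to+\infty$. This argument
applies to any subsequence, which proves the claim. \hfill$\square$

\section{The Schouten tensor and the developing map}\label{conv}

The converse direction of Theorem \ref{main} rests on an intrinsic
statement.

\begin{teo}\label{inj}
Let $(M^n,g)$, $n\ge3$, be a closed conformally flat manifold whose
Schouten tensor has at least two positive eigenvalues at every point.
Then the developing map of $M$ is injective.
\end{teo}

{\it Proof.} Lift $g$ to $\widetilde M$. Suppose that $D(p_0)=D(p_1)$
with $p_0\ne p_1$, and identify $S^n$ with $\R^n\cup\{\infty\}$ so that
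this common value is $\infty$. We call the points of the discrete set
$D^{-1}(\infty)$ poles. Away from the poles write
$g=e^{2u}D^*|dx|^2$. The function $u$ tends to $-\infty$ at each pole,
and we put $u=-\infty$ there. Since $e^{-2u}g$ is flat, (\ref{change})
gives
\begin{equation}\label{ric}
\nabla^2u=-S-du\otimes du+\tfrac12|du|^2g .
\end{equation}

Let $m$ be the infimum of $\max u$ over all paths from $p_0$ to $p_1$.
It is finite, because every such path crosses a small sphere about
$p_0$. We shall construct a path on which $u<m$, a contradiction.

\medskip

1) {\it A uniform local estimate.} Choose $\lambda>0$ such that $S$ has
at least two eigenvalues greater than $\lambda$ at every point. Let
$\Lambda$ be an upper bound for the operator norm of $S$, increased by
$1$. By (\ref{ric}), $|\nabla^2u|\le\Lambda$ wherever $|du|\le1$.
Consequently, if $|du|(x)\le\frac12$, there are no poles within
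distance $1/(2\Lambda)$ of $x$, and in that ball
\begin{equation}\label{grad}
|du|(y)\le|du|(x)+\Lambda\,{\rm dist}(x,y).
\end{equation}

Put
$$\Sigma_x=\{v\in T_x\widetilde M:\ |v|=1,\ S(v,v)>\lambda\}.$$
This set is symmetric under $v\mapsto-v$. It is connected, since it
deformation retracts onto the unit sphere of the sum of the eigenspaces
with eigenvalues greater than $\lambda$.

Choose $r_0\in(0,1/(2\Lambda))$ and then $\delta\in(0,\frac12)$ so
small that
$$\tfrac12(\delta+\Lambda r_0)^2\le\lambda/4,\qquad
\delta\le\lambda r_0/8,$$
and so that $S(\dot\gamma,\dot\gamma)$ varies by less than $\lambda/4$
along every unit speed geodesic $\gamma$ of length $r_0$. This is
possible because $M$ is closed. Let $|du|(x)\le\delta$ and
$v\in\Sigma_x$. By (\ref{ric}) and (\ref{grad}), the second derivative
of $u(\exp_xrv)$ is at most $-\lambda/2$ for $0\le r\le r_0$. Thus
\begin{equation}\label{push1}
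u(\exp_xrv)\le u(x)+r\,du(v)-\lambda r^2/4,\qquad 0\le r\le r_0,
\end{equation}
and in particular
\begin{equation}\label{push2}
u(\exp_xr_0v)\le u(x)-\lambda r_0^2/8 .
\end{equation}

\medskip

2) {\it A path with small gradient near its top.} Fix a positive
$\varepsilon$ smaller than both $\frac14$ and $\lambda r_0^2/8$, with
$2\sqrt\varepsilon+\Lambda\sqrt{2\varepsilon}\le\delta$. Take a path
from $p_0$ to $p_1$ on which $u\le m+\varepsilon$. Move it for unit
time by the flow of the bounded vector field
$$-\chi(u)\,\frac{\nabla u}{1+|du|^2},$$
where $0\le\chi\le1$ is smooth, vanishes below $m-2$, and equals $1$
above $m-1$. The flow is complete, fixes the poles, and does not
increase $u$. Denote the new path by $\gamma$.

Suppose that $u\ge m-\varepsilon$ at a point $x$ of $\gamma$. Along the
trajectory ending at $x$ we then have
$$\int_0^1\frac{|du|^2}{1+|du|^2}\,dt\le2\varepsilon .$$
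So this trajectory contains a point where $|du|\le2\sqrt\varepsilon$.
By the Cauchy--Schwarz inequality its length is at most
$\sqrt{2\varepsilon}$. By (\ref{grad}), $|du|(x)\le\delta$.

\medskip

3) {\it Lowering the path.} The compact set $\{t:u(\gamma(t))\ge m\}$
can be covered by finitely many disjoint closed intervals such that
$u\circ\gamma>m-\varepsilon$ on each of them and $u\circ\gamma<m$ at
their endpoints. Let $J=[t_-,t_+]$ be one of these intervals. By step
2, $|du|\le\delta$ on $\gamma(J)$. Choose
$v_\pm\in\Sigma_{\gamma(t_\pm)}$ with $du(v_\pm)\le0$.

The set $\{(t,v):\ t\in J,\ v\in\Sigma_{\gamma(t)}\}$ is open in the
unit sphere bundle over $J$, and its fibres are nonempty and connected.
It is therefore path connected. Join $(t_-,v_-)$ to $(t_+,v_+)$ in it
by a path $(t(s),v(s))$. Replace $\gamma|_J$ by the following three
arcs: the geodesic segment of length $r_0$ issuing from $\gamma(t_-)$
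in the direction $v_-$; the curve
$s\mapsto\exp_{\gamma(t(s))}r_0v(s)$; and the segment of length $r_0$
issuing from $\gamma(t_+)$ in the direction $v_+$, traversed backwards.

On the first and third arcs $u<m$ by (\ref{push1}). On the second arc
$u\le m+\varepsilon-\lambda r_0^2/8<m$ by (\ref{push2}). Doing this for
each interval, we obtain a path from $p_0$ to $p_1$ on which
$\max u<m$. \hfill$\square$

\section{Proof of the main theorem and consequences}

{\it Proof of Theorem \ref{main}.} Conditions (1) and (2) are
equivalent by Lemma \ref{dich}. If they hold, then by (\ref{Sb}) with
$c=1$ the induced metric itself satisfies (3). Theorem \ref{inj} gives
$(3)\Rightarrow(4)$. If $D$ is injective, the deck transformations act
on the domain $D(\widetilde M)$ by M\"obius transformations, so
$(4)\Rightarrow(5)$. Finally, $(5)\Rightarrow(1)$ is Corollary
\ref{klein}. \hfill$\square$

\medskip

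Compactness cannot be omitted, by Example \ref{cone}. The codimension
cannot be increased either: the Clifford torus $T^n\subset S^{2n-1}$ is
closed and Kleinian, and it has $n$ distinct principal normals at every
point.

A closed conformally flat manifold with finite fundamental group is
covered by the round sphere \cite{kuiper}. A complete conformally flat
manifold of dimension $n\ge3$ with nonnegative scalar curvature has an
injective developing map \cite{sy, luy}. This gives two classes in
which Moore's theorem holds in the critical codimension.

\begin{cor}
Let $M^n$, $n\ge3$, be a closed conformally flat manifold which has
finite fundamental group, or whose conformal class contains a metric of
nonnegative scalar curvature. Then every conformal immersion of $M$
into $\R^{2n-2}$ has a principal normal of multiplicity at least two at
every point.
\end{cor}

The theorem also gives obstructions to conformal immersions.

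\begin{cor}
If a closed Kleinian manifold $\Omega/\Gamma$ of dimension $n\ge3$
admits a conformal immersion into $\R^{2n-2}$, then $\Omega$ is simply
connected and dense in $S^n$.
\end{cor}

{\it Proof.} The developing map is the universal covering of $\Omega$,
and it is injective by Theorem \ref{main}. Hence $\Omega$ is simply
connected.

Suppose that some point lies outside $\overline\Omega$, and project
stereographically from it. On the resulting bounded domain, write the
metric induced from $S^{2n-2}$ as $e^{2u}|dx|^2$. By the proof of
Corollary \ref{klein}, $u\to+\infty$ at the boundary, so $u$ has a
minimum. There $S=-\nabla^2u\le0$, which contradicts (\ref{Sb}).
\hfill$\square$

\medskip

For example, the conclusion fails whenever $S^n\setminus\Omega$ is a
topological $(n-2)$-sphere, however irregular, since then
$H_1(\Omega)\neq0$ by Alexander duality. Such a manifold has no
conformal immersion of codimension less than $n-1$.

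The last statement makes no assumption on the conformal class. It shows
that nonsingular points cannot appear gradually.

\begin{cor}
Let $M^n$, $n\geq 3$, be closed, and let $f:M\to S^{2n-2}$ be an
immersion with conformally flat induced metric.
\begin{itemize}
\item[(1)] If $f$ has a nonsingular point, then it has one at which
$H_1^2\,(1+|\eta_1|^2)\le1$.
\item[(2)] In the space of all such immersions with the $C^2$ topology,
those without nonsingular points form an open and closed subset. In
particular, the Kleinian property is preserved under any continuous
deformation in this space.
\end{itemize}
\end{cor}

{\it Proof.} Suppose that $H_1^2(1+|\eta_1|^2)>1$ at every nonsingular
point. Then (\ref{Sa}) and (\ref{Sb}) show that $S$ has two positive
eigenvalues everywhere. By Theorem \ref{main} there are no nonsingular
points. This proves (1).

By the Gauss equation, $S$ and $B$ depend continuously on the 2-jet of
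$f$. The invertibility of some $B_X$ is an open condition, so by Lemma
\ref{dich} the immersions with a nonsingular point form an open set. By
(\ref{Sb}) and Theorem \ref{main}, the remaining immersions are exactly
those for which $S$ has two positive eigenvalues everywhere. This is
also an open condition. \hfill$\square$

\end{document}
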